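\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bs}{\mathbf s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\e}{\mathrm e}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
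\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform frozen Gaussian representation through smooth crossings]{Uniform frozen Gaussian representation of the propagator of semi-classical systems with smooth codimension one crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a semi-classical system whose principal symbol has two smooth eigenvalues that cross transversally along a hypersurface. Fermanian Kammerer, Lasser and Robert approximated its solutions by frozen Gaussians carried by trajectories that hop on this hypersurface. Their error is $O(\eps^{1-\varsigma})$, for well-prepared data, either away from the crossing times or on average in time. We add an explicit error-function amplitude and a logarithmic phase, and obtain an error $O(\eps)$ in operator norm, uniformly in time and for any number of crossings. This order is optimal. Without the added terms, the error is of exact order $\sqrt\eps$ near the crossing times. We also construct representations at any order. The proofs rest on an exact formula for integrating over the hopping time.
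\end{abstract}

\maketitle

\section{Introduction}

The Herman--Kluk propagator \cite{HK} approximates a semi-classical evolution by a phase space integral of Gaussians of fixed width, each carried by a classical trajectory. For scalar equations, Swart and Rousse \cite{SR} and Robert \cite{R} proved that its error is $O(\eps)$ in operator norm, uniformly on bounded time intervals, and that corrected amplitudes give any power of $\eps$. Our aim is to obtain such estimates for systems with two eigenvalues that cross smoothly along a hypersurface.

A crossing of this kind transfers a wave of size $\sqrt\eps$ from one mode to the other. For single wave packets, the transfer was computed by Hagedorn \cite[Chapter 5]{Hag}, by Watson and Weinstein \cite{WW}, and by Fermanian Kammerer, Lasser and Robert \cite{FLR1}. After treating a model in \cite{FLR2}, the latter authors built thawed and frozen Gaussian representations whose trajectories hop on the crossing set \cite[Section 1.4]{FLR}. Their error bound is $O(\eps^{1-\varsigma})$ for every $\varsigma>0$. It concerns data that are frequency localized in a compact set. This set must avoid the crossing, and all its trajectories for the first mode must cross before any trajectory for the second mode does. The frozen approximation holds either outside the period during which the trajectories cross, or after averaging in time. To our knowledge, this is the best available result with hops on the crossing set only.

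Another approach allows hops at all times. It was proposed by Wu and Herman \cite{WH}, and Lu and Zhou \cite{LZ} proved an error $O(\eps)$ for a method of this type, for matrix Schr\"odinger operators. The approximation is then an infinite series of integrals of growing dimension. For hyperbolic systems with crossing characteristics, the analogous Picard series was studied by Rozenblum and by Kamotski and Ruzhansky, see \cite{KR}.

Here we keep the hops on the crossing set and integrate over phase space only. We remove the loss $\varsigma$, the preparation of the data and the restrictions on time, and we estimate operator norms. The sharp cut-off that switches on the hopping trajectories in \cite{FLR} turns out to be exactly right, provided that the trajectories which have \emph{not} hopped carry a compensating discontinuous amplitude. The mechanism is similar to that of uniform stationary phase near an endpoint \cite{Bl} and of the uniform theory of diffraction \cite{KP}. In our case the transition function has a complex parameter, which accounts for the width of the Gaussians.

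\subsection{Notations}
We write $z=(q,p)\in\R^{2d}$, $\fd=\partial_q-i\partial_p$ and $\{a,b\}=\nabla_pa\cdot\nabla_qb-\nabla_qa\cdot\nabla_pb$. The dot product is bilinear, $\eps\in(0,\frac12]$, and $\widehat a$ is the semi-classical Weyl quantization of $a$. We set
\[
\WP_z\phi(x)=\eps^{-\frac d4}\e^{\frac i\eps p\cdot(x-q)}\phi\Big(\frac{x-q}{\sqrt\eps}\Big),\qquad g(x)=\pi^{-\frac d4}\e^{-\frac{|x|^2}2},\qquad g_z=\WP_zg .
\]
The Bargmann transform $\B\psi(z)=(2\pi\eps)^{-d/2}\langle g_z,\psi\rangle$ is an isometry into $L^2(\R^{2d})$. The norm of $\Sigma^k_\eps$ is $\max_{|\alpha|+|\beta|\le k}\|x^\alpha(\eps\partial_x)^\beta\psi\|_{L^2}$. With a map $\Phi$, an action $S$ and a matrix-valued amplitude $a$ we associate
\[
\K(z)=\e^{\frac i\eps S(z)}|g_{\Phi(z)}\rangle\langle g_z|,\qquad \J_\Phi[a]=(2\pi\eps)^{-d}\int a(z)\K(z)\,dz .
\]
In particular $\J_\id[\chi]=\B^*\chi\B$ and $\J_\id[1]$ is the identity. For $\ell\in\{1,2\}$ we put $\ell'=3-\ell$.

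\subsection{The setting}
Let $I=[t_0,t_0+T]$. We consider the equation
\[
i\eps\partial_t\psi=\widehat{H^\eps}(t)\psi\quad\text{in }L^2(\R^d,\C^m),\qquad H^\eps=H_0+\eps H_1,\qquad H_0=h_1\pi_1+h_2\pi_2 .
\]
Here $H_1$ is Hermitian, $h_1,h_2$ are real, and $\pi_1,\pi_2$ are complementary orthogonal projectors. We set
\[
f=\tfrac12(h_1-h_2),\qquad v=\tfrac12(h_1+h_2),\qquad \Upsilon=\{f=0\},\qquad \mu=\partial_tf+\{v,f\}.
\]
The function $\mu$ is the derivative of $f$ along the flow of $h_1$, and also along the flow of $h_2$.

\begin{assumption}[Growth]\label{A1}
For $t$ in a neighborhood of $I$ all symbols are smooth. For all $j$ and $\alpha$, the derivative $\partial_t^j\partial_z^\alpha$ of $H_0,h_1,h_2$ is $O(\langle z\rangle^{(2-|\alpha|)_+})$, that of $H_1$ is $O(\langle z\rangle^{(1-|\alpha|)_+})$, and that of $\pi_1$ is bounded.
\end{assumption}

Apart from the time derivatives, these bounds hold in the setting of \cite{FLR}. The propagator $\U(t,s)$ exists, is unitary, and is bounded on each $\Sigma_\eps^k$ uniformly in $\eps$ and $s,t\in I$, see \cite{MR}.

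A \emph{broken trajectory} is a continuous curve that follows the flows $\Phi_1^{t,s}$ and $\Phi^{t,s}_2$ of $h_1$ and $h_2$ alternately. A change of mode is called a \emph{hop}. The action is the sum of the integrals $\int(p\cdot\dot q-h_\ell)\,dt$ over the pieces. A \emph{hopping trajectory} is a broken trajectory whose hops, if any, all lie on $\Upsilon$.

\begin{assumption}[Domain of the data]\label{A2}
The set $K\subset\R^{2d}$ is closed and has the following properties.
\begin{enumerate}
\item[(i)] Either $K$ is compact, or $f$, $\nabla_zv$ and $H_1$ are bounded with all their derivatives.
\item[(ii)] There is $r>0$ such that $|f|+|\mu|\ge r$, up to time $t_0+T+r$, along every hopping trajectory that starts at time $t_0$ within distance $r$ of $K$.
\end{enumerate}
The function $\chi$ is smooth, bounded with all its derivatives, and supported in $K$.
\end{assumption}

If $\mu\ne0$ on $\Upsilon$, as assumed in \cite{FLR}, then every compact set satisfies Assumption~\ref{A2}, because its broken trajectories stay in a compact set. The local form of (ii) also suits Schr\"odinger operators, for which $\mu=p\cdot\nabla f$ vanishes somewhere on $\Upsilon$. If the bounds in (i) hold and $|f|+|\mu|\geq r$ everywhere, one may take $K=\R^{2d}$ and $\chi=1$.

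We approximate $\U(t,t_0)\J_\id[\chi]$. Note that $\|\psi-\J_\id[\chi]\psi\|_{L^2}\le\|(1-\chi)\B\psi\|_{L^2}$.

\emph{Operator norms are those of $\LL(L^2)$. When $K$ is compact, all upper bounds below also hold in $\LL(L^2,\Sigma^k_\eps)$, for every $k$.}

\subsection{Classical quantities}

\subsubsection{Trajectories with one hop}
For a symplectic map $\Phi=(Q,P)$ we set
\begin{equation}\label{Z}
\zeta=Q+iP,\qquad Z=(\fd_k\zeta_j)_{1\le j,k\le d},\qquad \fa=2^{-d/2}{\det}^{1/2}Z .
\end{equation}
The function $\fa$ is the Herman--Kluk prefactor. Along broken trajectories, the root is fixed by continuity from the value $1$ at $t=t_0$. Let
\[
\Phi^t_{\ell,s}=\Phi_{\ell'}^{t,s}\circ\Phi_\ell^{s,t_0},\qquad \varphi_\ell(s,z)=(h_{\ell'}-h_\ell)\big(s,\Phi_\ell^{s,t_0}(z)\big).
\]
Denote by $\K^t_{\ell,s}$ and $\fa^t_{\ell,s}$ the corresponding kernel and prefactor, the parameter $s$ being held fixed in \eqref{Z}. For $s=t$ we recover the flow of $h_\ell$, and for $s=t_0$ that of $h_{\ell'}$. With $\zeta$ and $Z$ computed from $\Phi^t_{\ell,s}$, define
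\begin{equation}\label{gamma}
\gamma_\ell(t,s,z)=\partial_s\varphi_\ell-(Z^{-1}\partial_s\zeta)\cdot\fd\varphi_\ell-i\varphi_\ell^2 .
\end{equation}
We shall see that $\gamma_\ell$ stays in a compact subset of $\C_-^*=\{\gamma\ne0,\ \im\gamma\le0\}$.

\subsubsection{Parallel transport and coupling}
With $\dot\pi_\ell=\partial_t\pi_\ell+\{h_\ell,\pi_\ell\}$, we use the following matrices from \cite{FLR}:
\[
H_\ell^{\rm adia}=\pi_\ell\Big(H_1+\frac1{2i}\{H_0,\pi_\ell\}\Big)\pi_\ell+i[\dot\pi_\ell,\pi_\ell],\qquad
W_\ell=\pi_{\ell'}\big(H_1-i\partial_t\pi_\ell-i\{v,\pi_\ell\}\big)\pi_\ell .
\]
One has $W_{\ell'}=W_\ell^*$. Along a trajectory of $h_\ell$, let $\RR_\ell(t,s)$ and $\RR^\eps_\ell(t,s)$ be the unitary matrices that equal the identity at $t=s$ and solve
\begin{equation}\label{Reps}
i\partial_t\RR_\ell=H^{\rm adia}_\ell\RR_\ell,\qquad i\partial_t\RR^\eps_\ell=\Big(H_\ell^{\rm adia}-\frac{\eps\varphi_\ell}{\varphi_\ell^2+\eps}W_\ell^*W_\ell\Big)\RR^\eps_\ell .
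\end{equation}
Since $[H_\ell^{\rm adia},\pi_\ell]=i\dot\pi_\ell$, both transport the range of $\pi_\ell$. The extra term in the second equation is a regularized second order energy shift. Along the trajectory that hops at time $s$, we set
\[
w_\ell(t,s,z)=-i\,\fa^t_{\ell,s}\,\RR_{\ell'}(t,s)\,W_\ell(s)\,\RR_\ell(s,t_0).
\]

\subsubsection{The transition function}
For $u\in\R\setminus\{0\}$ and $\gamma\in\C^*_-$, let
\begin{equation}\label{G}
G(u,\gamma)=-i\sgn(u)\int_0^\infty\e^{-|u|\sigma-\frac i2\gamma\sigma^2}d\sigma
=-i\sgn(u)\sqrt{\frac{\pi}{2i\gamma}}\;\e^{\frac{u^2}{2i\gamma}}\operatorname{erfc}\Big(\frac{|u|}{\sqrt{2i\gamma}}\Big),
\end{equation}
with principal square roots. Functions such as $G(\varphi_\ell/\sqrt\eps,\gamma_\ell)$ jump at the zeros of $\varphi_\ell$. They are always taken right-continuous in the time variable.

\subsection{Frozen Gaussian approximations}

\subsubsection{Approximation at order $\eps$}
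With $d\nu=(2\pi\eps)^{-d}\chi(z)\,dz$, define
\begin{align*}
\J^{\rm ad}_\ell(t)&=\int\fa^t_{\ell,t}\,\RR_\ell^\eps(t,t_0)\,\pi_\ell(t_0,z)\,\K^t_{\ell,t}\,d\nu,\\
\J^{\rm hop}_\ell(t)&=\int\sum_{\substack{s\in(t_0,t]\\ \varphi_\ell(s,z)=0}}\frac{\sqrt{2\pi i\gamma_\ell}}{|\partial_s\varphi_\ell|}\,w_\ell\,\K^t_{\ell,s}\,d\nu,\\
\J^{\rm lay}_\ell(t)&=\int\Big[G\Big(\frac{\varphi_\ell}{\sqrt\eps},\gamma_\ell\Big)\,w_\ell\,\K^t_{\ell,s}\Big]_{s=t_0}^{s=t}\,d\nu,\\
\J^\eps(t)&=\sum_{\ell=1,2}\Big(\J^{\rm ad}_\ell(t)+\sqrt\eps\,\J^{\rm hop}_\ell(t)+\sqrt\eps\,\J^{\rm lay}_\ell(t)\Big).
\end{align*}
The \emph{layer terms} $\J^{\rm lay}_\ell$ involve only the two flows without hops.

\begin{theorem}[Uniform approximation]\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, there is $C>0$ such that for all $\eps$,
\[
\sup_{t\in I}\big\|\U(t,t_0)\J_\id[\chi]-\J^\eps(t)\big\|\le C\eps .
\]
\end{theorem}

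The set $K$ may meet the crossing at time $t_0$, and the trajectories of both modes may cross several times and in any order.

\begin{remark}
Let $s=\tau(z)$ be a zero of $\varphi_\ell$. The matrix \eqref{Z} of the hopping flow $z\mapsto\Phi^t_{\ell,\tau(z)}(z)$ is $Z+\partial_s\zeta\otimes\fd\tau$, and its determinant is $(\gamma_\ell/\partial_s\varphi_\ell)\det Z$. The scalar factor $\fa^t_{\ell,s}\sqrt{2\pi i\gamma_\ell}/|\partial_s\varphi_\ell|$ is therefore the usual prefactor of the hopping flow times $\sqrt{2\pi i/\partial_s\varphi_\ell}$. For $\ell=1$ the last number is $\sqrt{\pi/(i\mu)}$, the transition coefficient of \cite{FLR}.
\end{remark}

\subsubsection{Approximation without the layer terms}
Let $\J^\eps_0(t)$ be obtained from $\J^\eps(t)$ by deleting the layer terms and replacing $\RR^\eps_\ell$ by $\RR_\ell$. This is a frozen Gaussian approximation of the type considered in \cite{FLR}, with the amplitudes normalized as above. Put
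\[
\delta(t)=\inf\big\{|\varphi_\ell(s,z)|:\ z\in K,\ \ell\in\{1,2\},\ s\in\{t_0,t\}\big\}.
\]

\begin{theorem}[Exact error without layers]\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, and set $E(t)=\U(t,t_0)\J_\id[\chi]-\J_0^\eps(t)$.
\begin{enumerate}
\item For all $t\in I$, one has $\|E(t)\|\le C\eps/(\sqrt\eps+\delta(t))$.
\item Suppose that $\chi(z_0)f(t_0,z_0)\ne0$ and $\varphi_\ell(t^\flat,z_0)=0$ for some $t^\flat\in I$. Let $\vec V\in\operatorname{Ran}\pi_\ell(t_0,z_0)$ satisfy $W_\ell(t^\flat)\RR_\ell(t^\flat,t_0)\vec V\ne0$. Then there are $c,L>0$ such that
\[
\|E(t)\,g_{z_0}\vec V\|_{L^2}\ge\frac{c\,\eps}{|t-t^\flat|}\qquad\text{for $t\in I$ with }L\sqrt\eps\le|t-t^\flat|\le c .
\]
\end{enumerate}
\end{theorem}

Thus there is no loss $\varsigma$ away from the crossing times, while near them the error of $\J_0^\eps$ is of exact order $\sqrt\eps$. We prove this for frozen Gaussians only. The thawed estimate of \cite{FLR} is stated for all $t\in I$ and has no layer term; it appears to need a restriction on $t$ as well. Our proofs do not use the estimates of \cite{FLR}.

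\subsubsection{Approximation at any order}
Let $\mathcal T(t,z)$ be the set of hopping trajectories that start from $(t_0,z)$, on either mode, and hop at times in $(t_0,t]$. For $\omega\in\mathcal T(t,z)$, let $|\omega|$ be the number of hops, $z_\omega(t)$ the endpoint and $S_\omega$ the action. We consider the operators
\begin{equation}\label{JN}
\J^{\eps,N}(t)=(2\pi\eps)^{-d}\int_K\sum_{\omega\in\mathcal T(t,z)}a^\eps_\omega(t,z)\,\e^{\frac i\eps S_\omega}|g_{z_\omega(t)}\rangle\langle g_z|\,dz,\qquad |a_\omega^\eps|\le C_N\,\eps^{|\omega|/2}.
\end{equation}

\begin{theorem}[Uniform approximation at any order]\label{T3}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $N\ge1$.
\begin{enumerate}
\item If $\inf_K|f(t_0,\cdot)|>0$, there is an operator of the form \eqref{JN} such that
\[
\sup_{t\in I}\big\|\U(t,t_0)\J_\id[\chi]-\J^{\eps,N}(t)\big\|\le C_N\eps^N .
\]
\item In general, for each $t_1\in(t_0,t_0+T)$ there is an operator of the form \eqref{JN} such that, for $s,t\in[t_1,t_0+T]$,
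\[
\|\U(t,s)\J^{\eps,N}(s)-\J^{\eps,N}(t)\|\le C_N\eps^N,\qquad\|\J^{\eps,N}(s)-\U(s,t_0)\J_\id[\chi]\|\le C_N\sqrt\eps .
\]
In particular, if $\chi=1$ and $\eps$ is small, then $\U(t,s)=\J^{\eps,N}(t)\J^{\eps,N}(s)^{-1}+O(\eps^N)$.
\end{enumerate}
\end{theorem}

The amplitudes are obtained by solving linear ordinary differential equations in one time variable. They are smooth in $(t,z)$ wherever the endpoint is not on $\Upsilon$.

Two limitations remain. For data that lie on $\Upsilon$ at the initial time, we reach orders beyond $\eps$ only through the inverse factor in (2). Trajectories tangent to $\Upsilon$ are not covered.

\subsection{An example}
Take $H^\eps=\big(\begin{smallmatrix}t&\eps\\ \eps&-t\end{smallmatrix}\big)$, $I=[-1,1]$ and $\chi=1$. The flows are trivial, and all the operators above are constant matrices. At $t=1$, the $(2,1)$ entry of $\J^\eps$ has modulus $\sqrt{\pi\eps}+O(\eps)$, and the $(1,1)$ entry has modulus $1$. By Theorem~\ref{T1} and unitarity, the $(1,1)$ entry of $\U(1,-1)$ has modulus $1-\frac\pi2\eps+O(\eps^{3/2})$. Hence the order $\eps$ in Theorem~\ref{T1} cannot be improved.

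\subsection{Detailed overview}
Section~\ref{S2} contains the calculus of the operators $\J_\Phi[a]$. Its key point is Lemma~\ref{LY}: the kernel $\K$ satisfies an exact first order equation along a complex vector field transverse to the crossing. In Section~\ref{S3}, we expand the propagator over broken trajectories with free hop times. In Section~\ref{S4}, Stokes' formula for that vector field removes one hop time. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S5}, and Theorem~\ref{T3} in Section~\ref{S6}.

\section{Operators built on the Bargmann transform}\label{S2}

\subsection{Localization and boundedness}
We split $\chi$ into functions supported in balls of radius $\rho$ centered in $K$, with bounded overlap and uniform bounds on the derivatives. The radius is small; it depends on the order of the approximation but not on $\eps$. All constructions are linear in $\chi$. Unless stated otherwise, $\chi$ now denotes one of these functions, $\Omega$ is its ball, and all amplitudes vanish for $z\notin\supp\chi$. Constants do not depend on the ball. A \emph{regular} amplitude is one that is bounded with all its derivatives, uniformly in $\eps$.

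Consider the broken trajectory from $(t_0,z)$ with hop times $s_1,\dots,s_n$, endpoint $\Phi=(Q,P)$ at time $t$, and action $S$. We do not require the times to be ordered. At fixed $t$, the first variation of the action is
\begin{equation}\label{dS}
dS=P\cdot dQ-p\cdot dq+\sum_j\varphi^{(j)}ds_j,
\end{equation}
where $\varphi^{(j)}$ is the new eigenvalue minus the old one at the $j$-th hop. Each $s_j$ will be either a parameter or a regular function of $z$ along which $\varphi^{(j)}=0$. In both cases $d_zS=P\cdot dQ-p\cdot dq$, so $\Phi$ is symplectic. By Assumption~\ref{A2}(i), the functions $\Phi(z)-z$ and $\varphi^{(j)}$ are regular. Thus, for small $\rho$, the map $\Phi$ is injective on $\Omega$ and takes values in a concentric ball $\Omega^*$ of fixed radius.

For a matrix-valued Schwartz profile $\phi_z$, measurable in $z$, put
\[
\mathcal I_\Phi[\phi]\psi=(2\pi\eps)^{-d}\int_\Omega\e^{\frac i\eps S}\,\WP_{\Phi(z)}(\phi_z)\,\langle g_z,\psi\rangle\,dz .
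\]

\begin{lemma}\label{LB}
There are a Schwartz norm $|\cdot|_*$ and, for each $\psi'\in L^2$, a function $\mathcal M\psi'\geq0$ with $\|\mathcal M\psi'\|_{L^2(\R^{2d})}\le C\|\psi'\|_{L^2}$, such that
\begin{equation}\label{bil}
|\langle\psi',\mathcal I_\Phi[\phi]\psi\rangle|\le\int_\Omega|\phi_z|_*\,|\B\psi(z)|\,\mathcal M\psi'(\Phi(z))\,dz .
\end{equation}
In particular $\|\mathcal I_\Phi[\phi]\|\le C\sup_z|\phi_z|_*$. Moreover $\|\J_\Phi[a]\psi\|_{L^2}\le\|a\,\B\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
Expand $\phi_z$ in the Hermite functions $\mathfrak h_\alpha$. For a suitable norm, the coefficients are at most $\langle\alpha\rangle^{-d-1}|\phi_z|_*$. Take
\[
\mathcal M\psi'(z')=(2\pi\eps)^{-\frac d2}\sum_\alpha\langle\alpha\rangle^{-d-1}|\langle\WP_{z'}\mathfrak h_\alpha,\psi'\rangle| .
\]
Each map $\psi'\mapsto(2\pi\eps)^{-d/2}\langle\WP_{\cdot}\mathfrak h_\alpha,\psi'\rangle$ is an isometry, which bounds $\mathcal M\psi'$. The norm estimates follow from the Cauchy--Schwarz inequality, since $\Phi$ is injective and preserves volume.
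\end{proof}

All remainders below are estimated through \eqref{bil}. Saying that one of them is $O(\eta)$ means that its bilinear form is at most $C\eta\|\B\psi\|_{L^2(\Omega)}\|\mathcal M\psi'\|_{L^2(\Omega^*)}$. The balls $\Omega$ and the balls $\Omega^*$ both have bounded overlap, so such bounds can be summed over the partition of unity. When $K$ is compact, applying $x^\alpha(\eps\partial_x)^\beta$ only changes the profiles in a bounded way. This gives the estimates in $\LL(L^2,\Sigma_\eps^k)$.

\subsection{Pseudodifferential calculus}
Recall \eqref{Z} and set $\widetilde Z=(\fd_k\overline{\zeta_j})_{j,k}$. We have $d\zeta\wedge d\bar\zeta=2i\,dP\wedge dQ$. Evaluating $dP\wedge dQ=dp\wedge dq$ on a vector $c\cdot\fd$ and its conjugate gives $|Zc|^2-|\widetilde Zc|^2=4|c|^2$. Hence $Z^{-1}$ is regular, and
\begin{equation}\label{contr}
\|\widetilde ZZ^{-1}\|\le1-c_0\quad\text{for some }c_0>0 .
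\end{equation}
The integral kernel of $\K$ is $(\pi\eps)^{-d/2}\e^{i\Theta/\eps}$, where
\[
\Theta=S+P\cdot(x-Q)-p\cdot(x'-q)+\tfrac i2|x-Q|^2+\tfrac i2|x'-q|^2 .
\]
At fixed $x$ and $x'$,
\begin{equation}\label{dTheta}
d\Theta=(dS-P\cdot dQ+p\cdot dq)-i(x-Q)\cdot d\zeta-(x'-q)\cdot d(p+iq).
\end{equation}
Since $\fd(p+iq)=0$, we obtain
\begin{equation}\label{ipp}
\eps\,\fd\K=Z^{\mathsf T}(x-Q)\,\K .
\end{equation}
This identity and the next lemma come from \cite{SR,R}. We recall the proof, because our amplitudes are matrices and our maps are not flows.

\begin{lemma}\label{LC}
Let $a$ be regular and $N\ge1$. Below, $L_j$ and $L_j'$ are differential operators in $z$ with regular coefficients.
\begin{enumerate}
\item Let $b$ be a matrix symbol whose derivatives are all bounded or, if $K$ is compact, of polynomial growth. Then
\[
\widehat b\,\J_\Phi[a]=\J_\Phi\Big[(b\circ\Phi)a+\sum_{1\le j<N}\eps^jL_ja\Big]+O(\eps^N).
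\]
\item If the last piece of the trajectory follows $h=h_\ell$, then
\[
(i\eps\partial_t-\widehat h)\J_\Phi[a]=\J_\Phi\Big[i\eps\,\fa\,\partial_t(\fa^{-1}a)+\sum_{2\le j\le N}\eps^jL'_ja\Big]+O(\eps^{N+1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the symbol by Taylor's formula at $\Phi(z)$. The remainder of order $k$, applied to $g_{\Phi(z)}$, gives a wave packet with profile $O(\eps^{k/2})$, which is controlled by Lemma~\ref{LB}. The term of degree $k$ multiplies $g_{\Phi(z)}$ by a combination of monomials $\eps^{(k-|\alpha|)/2}(x-Q)^\alpha$, where $k-|\alpha|$ is even and nonnegative. By \eqref{ipp}, an integration by parts in $z$ trades one factor $x-Q$ for $\eps$, and the resulting derivative removes at most one more factor. So the term of degree $k$ contributes only powers $\eps^j$ with $j\in\N$ and $j\ge k/2$. This proves (1).

For (2), the terms of degree $0$ and $1$ cancel exactly with $i\eps\partial_t\K$, by \eqref{dTheta} and Hamilton's equations. Put $A=h_{qq}+i(h_{qp}+h_{pq})-h_{pp}$. The term of degree $2$ multiplies the Gaussian by
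\[
\tfrac12A(x-Q)\cdot(x-Q)+\tfrac\eps2\Tr(h_{pp}-ih_{qp}).
\]
Up to order $\eps^2$, an integration by parts replaces the first summand by $\frac\eps2\Tr(Z^{-1}A\,\fd Q)$. The linearized flow satisfies $i\partial_tZ=A\,\fd Q+(h_{pp}-ih_{qp})Z$. The total is therefore $\frac{i\eps}2\Tr(Z^{-1}\partial_tZ)=i\eps\,\partial_t\fa/\fa$.
\end{proof}

\subsection{Dependence on a hop time}
Let $s$ be one of the hop times that are parameters, and let $\varphi$ be the coefficient of $ds$ in \eqref{dS}. Define the complex vector field
\[
Y=\partial_s-X,\qquad X=(Z^{-1}\partial_s\zeta)\cdot\fd .
\]

\begin{lemma}\label{LY}
One has $Y\K=\frac i\eps\varphi\K$. Moreover
\begin{equation}\label{sign}
\im Y\varphi\le0,\qquad|Y\varphi-\partial_s\varphi|\le C\,|\im Y\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
By construction $Y\zeta=0$ and $Y(p+iq)=0$. So \eqref{dS} and \eqref{dTheta} give $Y\Theta=\varphi$.

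Differentiating \eqref{dS} yields $dP\wedge dQ-dp\wedge dq+d\varphi\wedge ds=0$. We evaluate this on $(X,\partial_s)$. Since $X\zeta=\partial_s\zeta$ and $X\bar\zeta=\widetilde ZZ^{-1}\partial_s\zeta$, we find
\[
X\varphi=\tfrac i2\big(|\partial_s\zeta|^2-\partial_s\zeta\cdot\widetilde ZZ^{-1}\partial_s\zeta\big).
\]
By \eqref{contr}, we have $|X\varphi|\le|\partial_s\zeta|^2$ and $\im X\varphi\ge\frac{c_0}2|\partial_s\zeta|^2$.
\end{proof}

As in \eqref{gamma}, set $\gamma=Y\varphi-i\varphi^2$. By \eqref{sign}, $\im\gamma\le-\varphi^2$ and $|\gamma-\partial_s\varphi|\le C|\im\gamma|$. Hence $|\gamma|\ge c(|\partial_s\varphi|+\varphi^2)$. So $\gamma$ stays in a compact subset of $\C_-^*$ wherever $|\varphi|+|\partial_s\varphi|\ge r$.

\section{Dyson expansion over broken trajectories}\label{S3}

The expansion in this section is a higher order version of the ansatz in \cite{WH,LZ}. Let $\J^t_{\ell,\bs}$ be the operator $\J_\Phi$ for the trajectory that starts on mode $\ell$ and hops at the times $\bs=(s_1,\dots,s_n)$. Let $\ell_j$ be its mode after $j$ hops. Given a smooth function $\theta$ of time, set
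\[
\D_{\ell,n}[a](t)=\int_{t_0<s_1<\dots<s_n<t}\theta(s_1)\cdots\theta(s_n)\,\J^t_{\ell,\bs}[a(\bs,t,\cdot)]\,d\bs .
\]

\begin{proposition}\label{PD}
Let $N,M\ge1$. There are operators $\Psi(t)$ and regular amplitudes $a_{\ell,n}$ and $e_\ell$ such that
\begin{align}
\Psi(t)&=\sum_\ell\sum_{n=0}^M\D_{\ell,n}[a_{\ell,n}](t)+O(\eps^N),\qquad\Psi(t_0)=\J_\id[\chi]+O(\eps^N),\label{Psi}\\
(i\eps\partial_t-\widehat{H^\eps})\Psi(t)&=\eps\sum_\ell\D_{\ell,M}[e_\ell](t)+O(\eps^{N+1})\qquad\text{wherever }\theta(t)=1 .\label{res}
\end{align}
The amplitudes are also defined for unordered times, and
\begin{equation}\label{lead}
a_{\ell,n}=(-i)^n\fa\,\RR_{\ell_n}(t,s_n)W_{\ell_{n-1}}(s_n)\cdots W_{\ell_0}(s_1)\RR_{\ell_0}(s_1,t_0)\pi_\ell(t_0,z)\chi+O(\eps).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a system with diagonal principal part.} Since $H_0\pi_k=h_k\pi_k$, the Weyl calculus \cite[Chapter 4]{Zw} gives
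\[
(i\eps\partial_t-\widehat{H^\eps})\widehat\pi_k=\widehat\pi_k(i\eps\partial_t-\widehat h_k)-\eps\widehat R_k .
\]
The symbol $R_k$ has an expansion in $\eps$ whose terms and remainders are of the kind allowed in Lemma~\ref{LC}(1). Writing $H_0=h_k+(h_{k'}-h_k)\pi_{k'}$, its leading term is
\begin{align*}
R_k^0&=H_1\pi_k-i\partial_t\pi_k+\tfrac1{2i}\{H_0,\pi_k\}-\tfrac1{2i}\{\pi_k,h_k\}\\
&=H_1\pi_k-i\dot\pi_k-\tfrac i2\pi_{k'}\{h_{k'}-h_k,\pi_k\}+\tfrac i2(h_{k'}-h_k)\{\pi_k,\pi_k\}.
\end{align*}
First derivatives of $\pi_k$ are off-diagonal, so $\{\pi_k,\pi_k\}$ is block diagonal. It follows that $\pi_kR^0_k=\pi_kH_k^{\rm adia}$ and $\pi_{k'}R_k^0\pi_k=W_k$.

Set $C^0_{kk}=H^{\rm adia}_k$ and $C^0_{k'k}=\pi_{k'}R_k^0$, so that $\sum_j\pi_jC^0_{jk}=R^0_k$. Define
\[
\widehat C_{jk}=\widehat{C^0_{jk}}+\Big(\widehat R_k-\sum_{i}\widehat\pi_i\widehat{C^0_{ik}}\Big).
\]
Then $C_{jk}=C^0_{jk}+O(\eps)$. Because $\widehat\pi_1+\widehat\pi_2$ is the identity, $\widehat R_k=\sum_j\widehat\pi_j\widehat C_{jk}$ exactly. Therefore
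\begin{equation}\label{inter}
(i\eps\partial_t-\widehat{H^\eps})\widehat\pi_k=\widehat\pi_k\mathcal P_k-\eps\,\widehat\pi_{k'}\widehat C_{k'k},\qquad\mathcal P_k=i\eps\partial_t-\widehat h_k-\eps\widehat C_{kk}.
\end{equation}

\emph{Step 2: transport equations.} On a last piece of mode $k$, Lemma~\ref{LC} shows that $\mathcal P_k$ acts on amplitudes by
\[
a\mapsto\eps\big(i\fa\,\partial_t(\fa^{-1}a)-H_k^{\rm adia}a\big)+\sum_{2\le j\le N}\eps^jL_j''a,
\]
up to $O(\eps^{N+1})$. We solve linear differential equations in $t$, order by order in $\eps$. Any regular value at the start of the piece thus extends to a regular amplitude $c$ with $\mathcal P_k\J_\Phi[c]=O(\eps^{N+1})$. Its leading part is transported by $\fa\RR_k$.

We define amplitudes $c_{\ell,n}$ in this way. For $n=0$, the value at $t=t_0$ is $\pi_\ell\chi+\eps c'$, where Lemma~\ref{LC}(1) provides a regular $c'$ with
\[
\J_\id[\eps c']=\J_\id[\chi]-\sum_k\widehat\pi_k\J_\id[\pi_k\chi]+O(\eps^N).
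\]
For $n\ge1$, the value at $t=s_n$ is $-i$ times the amplitude that Lemma~\ref{LC}(1) assigns to $\widehat C_{\ell_n\ell_{n-1}}\J^{s_n}_{\ell,(s_1,\dots,s_{n-1})}[c_{\ell,n-1}]$.

Put $\Psi_{\ell,n}=\D_{\ell,n}[c_{\ell,n}]$. Then $\mathcal P_\ell\Psi_{\ell,0}=O(\eps^{N+1})$. Differentiating the upper limit of integration gives, for $n\ge1$,
\[
\mathcal P_{\ell_n}\Psi_{\ell,n}=\eps\,\theta(t)\,\widehat C_{\ell_n\ell_{n-1}}\Psi_{\ell,n-1}+O(\eps^{N+1}).
\]

\emph{Step 3: conclusion.} Let $\Psi=\sum_\ell\sum_{n\le M}\widehat\pi_{\ell_n}\Psi_{\ell,n}$. Where $\theta(t)=1$, the sum obtained from \eqref{inter} telescopes to
\[
-\eps\sum_\ell\widehat\pi_{\ell_{M+1}}\widehat C_{\ell_{M+1}\ell_M}\Psi_{\ell,M}+O(\eps^{N+1}).
\]
Lemma~\ref{LC}(1) now gives \eqref{Psi} and \eqref{res}. By induction, the leading part of $c_{\ell,n}$ takes values in the range of $\pi_{\ell_n}$. On this range $C^0_{\ell_{n+1}\ell_n}$ acts as $W_{\ell_n}$, and \eqref{lead} follows.
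\end{proof}

\section{Integration over a hop time}\label{S4}

\subsection{Branches}
A \emph{branch} is a family of trajectories indexed by $z\in\Omega$, whose hops lie on $\Upsilon$ and occur at regular times $\tau_1(z)<\dots<\tau_k(z)$, with $k\geq0$. Let $\varphi(s,z)$ be the other eigenvalue minus the current one along the last piece, and set
\[
\lambda=(\varphi^2+\eps)^{1/2}.
\]
We have $\varphi=\mp2f$ and $\partial_s\varphi=\mp2\mu$. By Assumption~\ref{A2}(ii), for small $\rho$,
\begin{equation}\label{trans}
|\varphi|+|\partial_s\varphi|\ge r
\end{equation}
from slightly before the start of the last piece up to time $t_0+T+r$. So the zeros of $\varphi$ are simple and uniformly separated. By the implicit function theorem, those in $[t_0,t_0+T+r/2]$ are given by a bounded number of regular functions $\tau(z)$ on $\Omega$. We call them the \emph{crossing times} of the branch. Adding a hop at a crossing time produces a new branch; if that time is $\tau_k$, the two hops cancel. Only a bounded number of generations of branches will occur, so one radius $\rho$ suits them all.

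Cut the time interval into short pieces of fixed length. On each piece that meets the set \eqref{trans}, either $|\varphi|\ge r/4$ throughout or $|\partial_s\varphi|\ge r/4$ throughout. Integrating over the set \eqref{trans}, we therefore have
\begin{equation}\label{ints}
\int\frac{\eps\,ds}{\lambda^2}\le C\sqrt\eps,\qquad\int\frac{ds}\lambda\le C|\log\eps|,\qquad\int|\log\lambda|\,ds\le C .
\end{equation}

In the rest of this section, the trajectory follows a branch, hops at a free time $s$, and then continues with further hop times and a final time that form a parameter $y$. We write $\J_s$ for the associated operator. Amplitudes vanish before the last hop of the branch, and $s_+\in I$. Estimates are uniform in $y$ and $s_+$.

\subsection{Stokes' formula}
For an amplitude $b$ that is smooth up to $\{\varphi=0\}$ from each side, put
\[
[b]=b|_{\varphi=0^+}-b|_{\varphi=0^-},\qquad\LL b=\dv(bY)+\frac i\eps\varphi\,b\quad\text{on }\{\varphi\ne0\}.
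\]
The divergence is taken in $(s,z)$.

\begin{lemma}\label{LS}
With the sum running over the crossing times,
\begin{equation}\label{stokes}
\int_{t_0}^{s_+}\J_s[\LL b]\,ds=\J_{s_+}[b]-\J_{t_0}[b]-\sum_\tau\J_\tau\Big[\mathbf 1_{t_0<\tau\le s_+}\frac{Y\varphi}{|\partial_s\varphi|}\,[b]\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{LY}, in the sense of distributions in $(s,z)$,
\[
\dv(b\K Y)=\big(\LL b+(Y\varphi)[b]\,\delta(\varphi)\big)\K,\qquad\delta(\varphi)=\sum_\tau\frac{\delta(s-\tau(z))}{|\partial_s\varphi|}.
\]
Integrate in $z$. The left side becomes $\partial_s\J_s[b]$, because $b$ has compact support in $z$. The function $s\mapsto\J_s[b]$ is weakly right-continuous by dominated convergence. Integration over $(t_0,s_+]$ gives \eqref{stokes}.
\end{proof}

\subsection{An estimate for rough amplitudes}
The next lemma requires no regularity in $z$. This is what allows data lying on $\Upsilon$ at time $t_0$.

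\begin{lemma}\label{LR}
Let $a(s,z)$ be measurable, and of class $C^2$ in $s$ on $\{\varphi\ne0\}$, with $|\partial_s^ja|\le\lambda^{-j}$ there for $j\le2$. Then $\int_{t_0}^{s_+}\J_s[a]\,ds=O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{schur}
|\phi_{s,z}|_*\le\eps\lambda^{-2}\quad\Longrightarrow\quad\int_{t_0}^{s_+}\mathcal I_{\Phi_s}[\phi_s]\,ds=O(\sqrt\eps),
\end{equation}
for profiles supported where \eqref{trans} holds. Apply \eqref{bil} and the Cauchy--Schwarz inequality in $(s,z)$. It suffices to bound by $C\sqrt\eps$ the integral of $\eps\lambda^{-2}$ in $s$, once at fixed $z$ and once at fixed $z'=\Phi_s(z)$. The first bound is \eqref{ints}. For the second, run the later pieces backwards from $z'$. The hop point then lies on a trajectory of the new mode that depends only on $z'$ and $y$. Along this trajectory the gap is again $\mp2f$, with derivative $\mp2\mu$, and at the hop point these are $\varphi$ and $\partial_s\varphi$. So \eqref{ints} applies to this trajectory, and \eqref{schur} follows.

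Now let $\kappa\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The part $\kappa(\varphi/\sqrt\eps)a$ is $O(\eps\lambda^{-2})$, so \eqref{schur} covers it. The other part corresponds to the profile $\phi=(1-\kappa(\varphi/\sqrt\eps))\,a\,g$, on whose support $|\varphi|\ge\lambda/2$. For any profile,
\[
\partial_s\mathcal I_{\Phi_s}[\phi]=\mathcal I_{\Phi_s}\Big[\Big(\frac i\eps\varphi+\frac\Lambda{\sqrt\eps}+\partial_s\Big)\phi\Big],\qquad\Lambda=i\,\partial_sP\cdot x-\partial_sQ\cdot\nabla_x .
\]
Hence
\[
\mathcal I_{\Phi_s}[\phi]=\partial_s\mathcal I_{\Phi_s}\Big[\frac\eps{i\varphi}\phi\Big]+\mathcal I_{\Phi_s}[\mathcal Q\phi],\qquad\mathcal Q\phi=-\Big(\frac\Lambda{\sqrt\eps}+\partial_s\Big)\Big(\frac\eps{i\varphi}\phi\Big).
\]
Each application of $\mathcal Q$ uses one derivative in $s$ and gains a factor $\sqrt\eps/\lambda+\eps/\lambda^2\le2\sqrt\eps/\lambda$. We use the identity twice. The boundary terms have profiles $O(\sqrt\eps)$, and $\mathcal Q^2\phi=O(\eps\lambda^{-2})$ in the Schwartz class. We conclude by Lemma~\ref{LB} and \eqref{schur}.
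\end{proof}

\subsection{The leading terms}
The function \eqref{G} satisfies
\begin{equation}\label{Gode}
\gamma\,\partial_uG+iu\,G=1\quad(u\ne0),\qquad\gamma\big(G(0^+,\gamma)-G(0^-,\gamma)\big)=-\sqrt{2\pi i\gamma}.
\end{equation}
Uniformly for $\gamma$ in compact subsets of $\C^*_-$, it also satisfies
\begin{equation}\label{Gest}
|\partial_u^j\partial_\gamma^kG|\le C_{jk}\langle u\rangle^{-1-j},\qquad G=\frac{-iu}{1+u^2}+O(\langle u\rangle^{-2}).
\end{equation}
For $|u|\ge1$ these bounds follow from the integral in \eqref{G}. For $|u|\le1$ they follow from the closed formula, which is holomorphic in $(|u|,\gamma)$.

\begin{proposition}\label{P1}
Consider a branch without hops. Let $a$ be regular, and put $b=\sqrt\eps\,G(\varphi/\sqrt\eps,\gamma)\,a$. Then
\begin{equation}\label{one}
\int_{t_0}^{s_+}\J_s[a]\,ds=\J_{s_+}[b]-\J_{t_0}[b]+\sqrt\eps\sum_\tau\J_\tau\Big[\mathbf 1_{t_0<\tau\le s_+}\frac{\sqrt{2\pi i\gamma}}{|\partial_s\varphi|}\,a\Big]+O(\eps).
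\end{equation}
\end{proposition}

\begin{proof}
Put $u=\varphi/\sqrt\eps$. Since $Y\varphi=\gamma+i\varphi^2$, equation \eqref{Gode} gives $\LL b=a+\sqrt\eps\,e$, with
\[
e=i\varphi\,a\,u\,\partial_uG+\dv(aY)\,G+a\,(Y\gamma)\,\partial_\gamma G .
\]
By \eqref{Gest}, $|\partial_s^je|\le C\lambda^{-j}$ for $j\le2$. Lemma~\ref{LR} shows that $\sqrt\eps\,e$ contributes $O(\eps)$. On $\{\varphi=0\}$, we have $(Y\varphi)[b]=-\sqrt{2\pi i\eps\gamma}\,a$ by \eqref{Gode}. It remains to apply Lemma~\ref{LS}.
\end{proof}

\section{Convergence of the frozen Gaussian approximation}\label{S5}

\subsection{Proof of Theorem \ref{T1}}
We use Proposition~\ref{PD} with $\theta=1$, $N=1$ and $M=3$, and examine the terms according to their number of hops. We abbreviate $\varphi=\varphi_\ell$.

\emph{No hop.} By \eqref{lead}, the term $n=0$ has amplitude $\fa^t_{\ell,t}\RR_\ell(t,t_0)\pi_\ell\chi+O(\eps)$ on the flow of $h_\ell$.

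\emph{One hop.} We have $a_{\ell,1}=w_\ell\chi+O(\eps)$. By Proposition~\ref{P1}, the term $n=1$ equals $\sqrt\eps\,\J_\ell^{\rm hop}+\sqrt\eps\,\J_\ell^{\rm lay}+O(\eps)$.

\emph{Two or three hops.} Let $a$ be regular and $n\in\{2,3\}$. Apply \eqref{one} to the variable $s_1$, with $s_+=s_2$, and then integrate in $s_2$.

The term with $s_1=t_0$ lives on the branch without hops of mode $\ell'$. Its amplitude is $O(\sqrt\eps)$, and so are the derivatives of this amplitude in $s_2$. The term with $s_1=\tau(z)$ lives on the branch that hops at $\tau$. Its amplitude is of the same kind, multiplied by $\mathbf 1_{t_0<\tau\le s_2}$. This factor jumps in $s_2$ only at a crossing time of the new branch. By Lemma~\ref{LR} in the variable $s_2$, both terms are $O(\eps)$.

In the remaining term $s_1=s_2$. The two hops cancel, so the kernel does not depend on their common time. With $s_3=t$ when $n=2$, the integration in $s_2$ produces the amplitude
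\[
\widetilde a(s_3,z)=\int_{t_0}^{s_3}b|_{s_1=s_2=s}\,ds
\]
on the branch without hops of mode $\ell$.

If $n=3$, then \eqref{Gest} and \eqref{ints} give $|\partial_{s_3}^j\widetilde a|\le C\eps|\log\eps|\,\lambda^{-j}$ for $j\le2$, off the zeros of $\varphi$. By Lemma~\ref{LR}, the integral in $s_3$ is $O(\eps^{3/2}|\log\eps|)$. Thus
\begin{equation}\label{three}
\D_{\ell,3}[a]=O(\eps)\qquad\text{for every regular }a .
\end{equation}

If $n=2$ and $a=a_{\ell,2}$, then \eqref{lead} gives
\[
a|_{s_1=s_2=s}=-\fa^t_{\ell,t}\,F(s)\chi+O(\eps),\qquad F(s)=\RR_\ell(t,s)\,W_\ell^*W_\ell(s)\,\RR_\ell(s,t_0).
\]
By \eqref{Gest}, $\sqrt\eps\,G=-i\eps\varphi\lambda^{-2}+O(\eps^{3/2}\lambda^{-2})$. Hence, by \eqref{ints},
\[
\widetilde a=i\eps\,\fa^t_{\ell,t}\,\chi\int_{t_0}^tF\,\frac{\varphi}{\lambda^2}\,ds+O(\eps).
\]
On the other hand, Duhamel's formula for \eqref{Reps} and \eqref{ints} give
\begin{equation}\label{RR}
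\RR_\ell^\eps(t,t_0)-\RR_\ell(t,t_0)=i\eps\int_{t_0}^tF\,\frac{\varphi}{\lambda^2}\,ds+O(\eps^2|\log\eps|^2).
\end{equation}
Since $F=F\pi_\ell(t_0,z)$, the terms $n=0$ and $n=2$ add up to $\J_\ell^{\rm ad}+O(\eps)$.

\emph{Conclusion.} We have shown that $\Psi(t)=\J^\eps(t)+O(\eps)$. By \eqref{res} and \eqref{three}, $(i\eps\partial_t-\widehat{H^\eps})\Psi=O(\eps^2)$. We sum over the partition of unity and apply Duhamel's formula. This gives $\|\U(t,t_0)\J_\id[\chi]-\Psi(t)\|\le C\eps$. \qed

\subsection{Proof of Theorem \ref{T2}}
Here $\chi$ is the original cut-off. By Theorem~\ref{T1}, we only have to study $\J^\eps-\J_0^\eps$. We have the identity
\[
\frac\varphi{\lambda^2}=\frac{\varphi}{\varphi^2+(\partial_s\varphi)^2}\,\frac{\varphi^2}{\lambda^2}+\frac{\partial_s\varphi}{\varphi^2+(\partial_s\varphi)^2}\,\partial_s\log\lambda .
\]
Insert it in \eqref{RR} and integrate by parts. By \eqref{trans} and \eqref{ints},
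\begin{equation}\label{log}
|\RR^\eps_\ell(t,t_0)-\RR_\ell(t,t_0)|\le C\eps\big(1+|\log\lambda(t_0,z)|+|\log\lambda(t,z)|\big).
\end{equation}
The amplitudes of $\sqrt\eps\,\J^{\rm lay}_\ell$ are $O(\eps/\lambda(t,z))$ and $O(\eps/\lambda(t_0,z))$. Since $\lambda$ is bounded above, (1) follows from Lemma~\ref{LB}.

For (2), put $D=|\varphi_\ell(t,z_0)|$. This is comparable to $|t-t^\flat|$, and we may assume $\sqrt\eps\le D\le\frac12$. We use $\|\J_\Phi[a]\psi\|_{L^2}\le C\|a\B\psi\|_{L^2}$ with $\psi=g_{z_0}\vec V$. Since $|\B g_{z_0}|^2=(2\pi\eps)^{-d}\e^{-|z-z_0|^2/2\eps}$, each factor $|z-z_0|$ in an amplitude counts as $\sqrt\eps$.

\begin{itemize}
\item The amplitudes of $\J^\eps-\J_0^\eps$ with initial mode $\ell'$ are $O(\sqrt\eps)$ and end with the factor $\pi_{\ell'}(t_0,z)$. Since $\pi_{\ell'}(t_0,z)\vec V=O(|z-z_0|)$, they contribute $O(\eps)$.
\item The layer amplitude at $s=t_0$ is $O(\eps+\sqrt\eps|z-z_0|)$, because $f(t_0,z_0)\neq0$. It contributes $O(\eps)$.
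\item The right side of \eqref{log} is $O(\eps|\log D|)$ for $|z-z_0|\le cD$, and $O(\sqrt\eps D^{-2}|z-z_0|^2)$ elsewhere. It contributes $O(\eps|\log D|+\eps^{3/2}D^{-2})$.
\end{itemize}

What remains is $\J_\Phi[\fa^t_{\ell,t}\chi\beta]g_{z_0}$, where $\Phi=\Phi_\ell^{t,t_0}$ and
\[
\beta(z)=-i\sqrt\eps\,G\big(\varphi_\ell(t,z)/\sqrt\eps,\gamma_\ell\big)\,W_\ell(t)\RR_\ell(t,t_0)\vec V .
\]
Distinguishing the same two regions and using \eqref{Gest}, we get
\[
|\beta(z)-\beta(z_0)|\le CD^{-2}\big(\eps|z-z_0|+\sqrt\eps\,|z-z_0|^2\big).
\]
So we may replace $\beta$ by $\beta(z_0)$, at a cost $O(\eps^{3/2}D^{-2})$. By Lemma~\ref{LC}(2) and the unitarity of the propagator of $\widehat h_\ell$,
\[
\|\J_\Phi[\fa^t_{\ell,t}\chi]g_{z_0}\|_{L^2}=\|\J_\id[\chi]g_{z_0}\|_{L^2}+O(\eps)=|\chi(z_0)|+O(\sqrt\eps).
\]
Finally, $|\beta(z_0)|\ge c\eps/D$ when $D$ and $\sqrt\eps/D$ are small. Altogether,
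\[
\|E(t)g_{z_0}\vec V\|_{L^2}\ge\frac\eps D\Big(c'-CD|\log D|-C\frac{\sqrt\eps}D\Big)
\]
with $c'>0$, which proves (2). \qed

\section{Approximation at any order}\label{S6}

\subsection{Symbols adapted to a branch}
Fix a branch. For small $\eta>0$, the set $\{|\varphi|<\eta\}$ has one component around each crossing time, which we call a \emph{strip}. On a strip, $(\varphi,z,y)$ are coordinates.

\begin{definition}
The class $\bS$ consists of the amplitudes $a(s,z,y)$ that vanish before the last hop of the branch, are regular where $|\varphi|\ge\eta/4$, and satisfy on each strip
\[
|\partial_\varphi^j\partial_{z,y}^\alpha a|\le C_{j,\alpha}\lambda^{-j}\qquad(\varphi\ne0),
\]
uniformly in $\eps$.
\end{definition}

The class $\bS$ is stable under multiplication by regular functions and by $\sqrt\eps/\lambda$. It is also stable under the substitution of $s$ for a component of $y$. The one-sided traces on $\{\varphi=0\}$ of its elements are regular functions of $(z,y)$.

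\begin{lemma}\label{LI}
Let $a\in\bS$ vanish for $s\ge t_0+T+r/2$. Suppose that near $s=t_0$, either $a$ vanishes or $|\varphi|$ is bounded below. Then for every $N$ there is $b\in\eps\lambda^{-1}\bS$ with
\[
\LL b-a\in\eps^N\bS .
\]
If $a$ vanishes near $s=t_0$, so does $b$. Also $b(\cdot,z,y)=0$ whenever $a(\cdot,z,y)=0$.
\end{lemma}

\begin{proof}
Choose $\eta$ so small that the strips meeting $\supp a$ lie in $\{t_0<s<t_0+T+r\}$. It suffices to achieve $\LL b-a\in\sqrt\eps\,\bS$, with $b$ supported in the union of $\supp a$ and these strips, and to repeat this step $2N$ times. We split $a$ by a partition of unity. For the part supported in $\{|\varphi|\ge\eta/2\}$, take $b=\eps a/(i\varphi)$; the error is $O(\eps)$ and regular.

Now let $a$ be supported in one strip. In the coordinates $(\varphi,z,y)$, write
\[
Y=\gamma_0(z,y)\,\partial_\varphi+Y',\qquad\gamma_0=Y\varphi|_{\varphi=0}.
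\]
The field $Y'$ is a combination of $\varphi\partial_\varphi$ and $\partial_z$ with regular coefficients. By Lemma~\ref{LY}, $\gamma_0$ stays in a compact subset of $\C_-^*$. Let $A(u)$ be the value of $a$ at $\varphi=\sqrt\eps\,u$, extended by zero. It satisfies $|\partial_u^j\partial^\alpha_{z,y}A|\le C\langle u\rangle^{-j}$. Define
\begin{equation}\label{Bdef}
B(u)=-\frac1{\gamma_0}\int_u^{\pm\infty}\e^{\frac{i(u'^2-u^2)}{2\gamma_0}}A(u')\,du'\qquad\text{for }\pm u>0 .
\end{equation}
This is the only solution of $\gamma_0\partial_uB+iuB=A$ on $\{u\ne0\}$ that vanishes for large $|u|$. We claim that
\begin{equation}\label{Best}
|\partial_u^j\partial_{z,y}^\alpha B|\le C\langle u\rangle^{-1-j}.
\end{equation}

Let $u\ge1$ and $\varrho=u^2/2$, and define $\widetilde A(\varrho)=A(u)/u$. Then $|\widetilde A^{(j)}(\varrho)|\le C\varrho^{-1/2-j}$, and
\[
B=-\frac1{\gamma_0}\int_0^\infty\e^{i\sigma/\gamma_0}\widetilde A(\varrho+\sigma)\,d\sigma .
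\]
Since $\im\gamma_0\le0$, the exponential has modulus at most $1$. One integration by parts gives
\[
|\partial_\varrho^jB|\le|\widetilde A^{(j)}(\varrho)|+\int_\varrho^\infty|\widetilde A^{(j+1)}|\le C\varrho^{-1/2-j}.
\]
This is \eqref{Best} for $\alpha=0$ and $u\ge1$. The differential equation extends the bound to $0<u<1$, and the case $u<0$ is symmetric. A derivative $\partial B$ with respect to $(z,y)$ solves the same equation with right side $\partial A-(\partial\gamma_0)\partial_uB$. So \eqref{Best} follows by induction on $|\alpha|$.

Put $b=\sqrt\eps\,B(\varphi/\sqrt\eps)$. By \eqref{Bdef}, $b$ is supported in the strip, and it vanishes on any side of $\{\varphi=0\}$ on which $a$ vanishes. By \eqref{Best}, $b\in\eps\lambda^{-1}\bS$. Finally,
\[
\LL b-a=Y'b+(\dv Y)\,b\in\eps\lambda^{-1}\bS\subset\sqrt\eps\,\bS .
\]
The construction acts at fixed $(z,y)$ and is iterated only through differentiations, so the support properties are preserved.
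\end{proof}

\begin{lemma}\label{LII}
Let $b\in\lambda^{-1}\bS$, and suppose that $\supp b$ meets only strips contained in $\{s>t_0\}$. Then $\int_{t_0}^sb(s',z,y)\,ds'\in|\log\eps|\,\bS$.
\end{lemma}

\begin{proof}
The claim is clear for regular $b$, so let $b$ be supported in the strip around $\tau$. The coordinates $(s-\tau(z),z,y)$ define the same class as $(\varphi,z,y)$. In these coordinates, derivatives in $(z,y)$ pass under the integral, which is then $O(|\log\eps|)$ by \eqref{ints}. A derivative in the first variable removes the integral. Beyond the strip, the primitive does not depend on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Choose $\theta$ vanishing for $s\ge t_0+T+r/2$. In case (1), take $\theta=1$ on $I$. In case (2), take $\theta=1$ on $[t_1,t_0+T]$ and $\theta=0$ for $s\le(t_0+t_1)/2$. We apply Proposition~\ref{PD} with $M=2N+1$.

For $j\geq1$, a \emph{term of rank $j$} is an operator
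\[
\int_{t_0<s_1<\dots<s_j<t}\J_\Phi[a]\,ds_1\cdots ds_j,
\]
in which the trajectory follows a branch and then hops at the free times $s_1,\dots,s_j$. We require that $a\in\bS$ with $s=s_1$ and $y=(s_2,\dots,s_j,t)$, and that $a$ vanish when some $s_i\notin\supp\theta$. A term of rank $0$ is an operator $\J_\Phi[a]$ along a branch, where $a\in\bS$ with $s=t$. If $a$ is regular, $\D_{\ell,n}[a]$ is a term of rank $n$ on a branch without hops.

Consider a term of rank $j\ge1$, and put $s_{j+1}=t$. Lemma~\ref{LI} applies to it. Indeed, in case (1) all crossing times stay away from $t_0$, and in case (2) the amplitude vanishes near $s_1=t_0$. We use Lemma~\ref{LS} in the variable $s_1$, with $s_+=s_2$. Up to $O(\eps^N)$, three kinds of terms appear.

\begin{enumerate}
\item[(a)] \emph{The boundary term $s_1=t_0$.} It vanishes unless we are in case (1) and the branch has no hop. Then $\lambda(t_0,z)$ is bounded below, so $b(t_0)$ is $\eps$ times a regular amplitude. We obtain $\eps$ times a term of rank $j-1$, on the other branch without hops.

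\item[(b)] \emph{The terms $s_1=\tau(z)$.} The jump $[b]$ is $\sqrt\eps$ times a regular function of $(z,y)$. It is multiplied by $\mathbf 1_{\tau\le s_2}$, and $\tau$ is a crossing time of the new branch. We obtain $\sqrt\eps$ times a term of rank $j-1$, on a branch with at most one more hop.

\item[(c)] \emph{The boundary term $s_1=s_2$.} If $j=1$, the hop at the final time does not affect the kernel. Since $b\in\sqrt\eps\,\bS$, we obtain $\sqrt\eps$ times a term of rank $0$ on the same branch. If $j\ge2$, the first two hops cancel, and the kernel does not depend on their common time. We integrate the amplitude over this time, from $t_0$ to $s_3$. By Lemma~\ref{LII}, we obtain $\eps|\log\eps|$ times a term of rank $j-2$ on the same branch.
\end{enumerate}

By induction on the rank, $\D_{\ell,n}[a]$ is a finite sum of terms of rank $0$, up to $O(\eps^N)$. Each eliminated time brings a factor at most $C(\eps|\log\eps|)^{1/2}$, so
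\begin{equation}\label{size}
\D_{\ell,n}[a]=O\big((\eps|\log\eps|)^{n/2}+\eps^N\big).
\end{equation}
Only step (b) can create a hop, and it brings a factor $\sqrt\eps$. The factors in (a) and (c) are $O(\sqrt\eps)$. Hence the amplitude on a branch with $k$ hops is $O(\eps^{k/2})$, and all terms with $n\ge1$ are $O(\sqrt\eps)$.

We sum over the partition of unity and collect the amplitudes that belong to the same hopping trajectory. This gives an operator of the form \eqref{JN} with $\Psi(t)=\J^{\eps,N}(t)+O(\eps^N)$. By \eqref{res} and \eqref{size} with $n=2N+1$,
\[
(i\eps\partial_t-\widehat{H^\eps})\Psi(t)=O(\eps^{N+1})\qquad\text{wherever }\theta(t)=1 .
\]
Duhamel's formula yields (1) and the first estimate in (2).

Up to $O(\sqrt\eps)$, both $\J^{\eps,N}(s)$ and $\J^\eps(s)$ reduce to the terms $n=0$. So the second estimate in (2) follows from Theorem~\ref{T1}. If $\chi=1$, it shows that $\J^{\eps,N}(s)$ lies within $O(\sqrt\eps)$ of a unitary operator. Its inverse is therefore uniformly bounded for small $\eps$, and the last assertion follows. \qed

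\end{document}
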